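\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{{\cal L}}
\newcommand{\cc}{{\rm c.c.}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{3cm}

{\bf \Large Anomalous Gauging and Non-Abelian Duality\\[2mm] of the (2,1) Sigma-Model}

\vspace{1.5cm}

\begin{abstract}
The superspace coupling of a (2,1) sigma-model with torsion to the (2,1) Yang-Mills multiplet is known when the Killing potentials are equivariant and certain constants vanish. We construct it for any gauge group, to all orders, with the second condition dropped and the first weakened to equivariance up to constants. Its gauge variation is independent of the matter fields and is found in closed form. We show that the remaining condition is necessary, that the action is unique up to counterterms, and that all consistent anomalies of the multiplet are obtained. As an application, we formulate non-abelian duality in (2,1) superspace and find the potential of the dual geometry. The only local obstruction to this construction is a class in the third cohomology of the Lie algebra.
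\end{abstract}
\end{center}
\end{titlepage}

\section{Introduction}

Sigma-models with (2,1) or (2,0) supersymmetry describe strings moving on hermitian manifolds with torsion~\cite{HW,DS}. Their isometries have to be gauged in the $N=2$ heterotic string~\cite{OV}, in coset constructions and in the derivation of T-duality. In several applications the sigma-model is not gauge invariant by itself. In heterotic coset and flux models its classical variation cancels a fermion anomaly~\cite{cosets}, and in T-duality it can cancel the variation of a Lagrange multiplier term~\cite{AABL,Hull}. What is needed there is a coupling whose variation involves the gauge fields only. For bosonic models such couplings are familiar~\cite{HS,Witten}.

The (2,1) model was gauged by Hull, Papadopoulos and Spence~\cite{HPS}, with only (1,1) supersymmetry manifest. Abou Zeid and Hull~\cite{AH1,AH2} adapted the method of~\cite{HKLR} to obtain the non-polynomial action in (2,1) superspace. Their result requires two conditions: the generalised Killing potentials $X_a$ must be equivariant, and a symmetric matrix of constants $c_{ab}$ must vanish. Both are integrability conditions for the auxiliary holomorphic vector on which the construction rests, so the method gives no action when either fails. The second condition is severe. We shall see that on a compact Riemannian target it forces every Killing vector of the gauge group to have a zero.

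Abou-Zeid, Hull, Lindstr\"om and Ro\v cek~\cite{AHLR} later put the action of~\cite{AH2} in a real, geometric form. They derived T-duality for abelian groups in (2,1) superspace and showed, following~\cite{Hull}, that it needs weaker conditions than gauging does. Anomalous abelian couplings in (2,0) superspace are studied in~\cite{MQSS}. Recently, centrally extended abelian isometries of K\"ahler manifolds have been gauged in (2,2) superspace with the help of auxiliary twisted chiral fields~\cite{BK}. Non-abelian duality~\cite{dlOQ} is known from component calculations to preserve invariant complex structures~\cite{BS}, and has been studied in superspace for linear models~\cite{CMPS}. To our knowledge, neither the anomalous coupling nor the duality has been given in (2,1) superspace for a non-abelian group acting on a general target.

Our purpose is to supply both. We construct an action for arbitrary $c_{ab}$ and for potentials that are equivariant only up to constants, and compute its variation exactly. We then prove that there are no other couplings with a matter-independent variation, apart from counterterms, so that the hypothesis cannot be weakened further. The coupling is built from globally defined tensors and needs no analytic continuation of the metric. For compact groups it holds for all values of the prepotential. In place of the auxiliary vector we use a family of one-forms labelled by the complexified Lie algebra.

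The plan is the following. Section~\ref{model} fixes conventions. Section~\ref{rigid} treats the rigid symmetries and introduces the one-forms, and section~\ref{multiplet} describes the gauge multiplet. The necessary condition is found in section~\ref{noether} from the lowest order of the Noether method. The full action (\ref{S}) and its variation (\ref{anomaly}) are derived in section~\ref{general}, and uniqueness is proved in section~\ref{unique}. Section~\ref{duality} deals with non-abelian duality. Section~\ref{concl} collects the results and gives their (2,0) version.

\section{The (2,1) Sigma-Model}\label{model}

We work classically in flat (2,1) superspace, with spinor derivatives $D_+$, $\bar D_+$, $D_-$. The symbol $\int$ without a measure stands for $\int d^2\sigma\, d\theta_+d\bar\theta_+d\theta_-$, and surface terms are dropped. For a superfield $Y$ and a one-form $\rho$ on its target we write $\rho(D_-Y)=\rho_I(Y)D_-Y^I$. Then
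\begin{equation}
\delta\int\rho(D_-Y)=\int d\rho(\delta Y,D_-Y).
\label{var}
\end{equation}

The target $M$ is a connected complex manifold with coordinates $z^\alpha$, and the matter superfields are chiral, $\bar D_+\varphi^\alpha=0$. The action is~\cite{DS}
\begin{equation}
S_0=\int a(D_-\varphi),\qquad a=i\left(k_\alpha dz^\alpha-\bar k_{\bar\alpha}d\bar z^{\bar\alpha}\right),
\label{S0}
\end{equation}
and the metric is $g_{\alpha\bar\beta}=\partial_\alpha\bar k_{\bar\beta}+\partial_{\bar\beta}k_\alpha$. We decompose
\begin{equation}
F\equiv da=\omega+B+\bar B,\qquad \omega(v,w)=g(v,Jw),
\end{equation}
where $J$ is the complex structure and $B$ has type (2,0). We normalise the torsion as $H=i\,d(B-\bar B)=i(\bar\partial-\partial)\omega$, and set $d^cf=df\circ J=i(\partial-\bar\partial)f$ on functions. The metric is never inverted below, so it may be indefinite or degenerate.

One fact will be used repeatedly. For a complex one-form $\nu$ on $M$,
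\begin{equation}
\int\Lambda\,\nu(D_-\varphi)=0\ \text{ for all chiral }\Lambda,\varphi
\quad\Longleftrightarrow\quad \nu\text{ is a holomorphic (1,0)-form}.
\label{test}
\end{equation}
Indeed, the left-hand side is equivalent to the vanishing of
\[
\bar D_+[\nu(D_-\varphi)]=\nu_{\bar\alpha}\,\bar D_+D_-\bar\varphi^{\bar\alpha}
+\partial_{\bar\beta}\nu_i\,\bar D_+\bar\varphi^{\bar\beta}D_-\varphi^i ,
\]
and the derivatives appearing here can be chosen independently at a point.

The form $a$ is defined only in patches. On an overlap $F$ changes by a holomorphic two-form and its conjugate, which contribute chiral and antichiral integrands to (\ref{var}). Thus $\delta S_0$ is globally defined, and this is all we shall need of $S_0$.

\section{Rigid Symmetries and their Complexification}\label{rigid}

Let a connected group $G$ with Lie algebra $\g$ act on $M$ through vector fields $\xi_a$ that preserve $J$ and $g$, with $[\xi_a,\xi_b]=f_{ab}^c\xi_c$. We write $\iota_a$, $\Lie_a$ for contraction and Lie derivative, $\zeta_a$ for the holomorphic (1,0) part of $\xi_a$, and $\xi_a^\flat=g(\xi_a,\cdot)$.

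The closed form $\Lie_aF=d\iota_aF$ has no (1,1) part. Hence $\Lie_aB$ is closed and holomorphic, and locally $\Lie_aB=d\eta_a$ with $\eta_a$ holomorphic. It follows that locally there are real functions $X_a$ with
\begin{equation}
\iota_aF+dX_a=\eta_a+\bar\eta_a,\qquad \eta_a\text{ a holomorphic (1,0)-form}.
\label{X}
\end{equation}
Such $X_a$ are the generalised Killing potentials of~\cite{HPS}, and $\eta_a=i\vartheta_a$ in the notation of~\cite{AH2}. Since $\bar\partial B=-\partial\omega$, the condition (\ref{X}) has the patch-independent form
\begin{equation}
\bar\partial\left[(\iota_a\omega)^{1,0}+\partial X_a\right]+\iota_{\zeta_a}\partial\omega=0 .
\label{Xglobal}
\end{equation}
Define
\begin{equation}
u_a=d^cX_a-\xi^\flat_a,\qquad j_a=\xi_a^\flat-u_a .
\label{uj}
\end{equation}
The (1,0) part of (\ref{X}) reads
\begin{equation}
\eta_a=\iota_aB-iu_a^{1,0},
\label{eta}
\end{equation}
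and with $d\eta_a=\Lie_aB$ this gives $du_a=\iota_aH$. Finally, let
\begin{equation}
E_{ab}=\Lie_aX_b-f_{ab}^cX_c,\qquad e_{ab}=E_{(ab)},\qquad
c_{ab}=\tfrac12\left[u_a(\xi_b)+u_b(\xi_a)\right].
\label{Ec}
\end{equation}
The conditions of~\cite{AH2} are $E=0$ and $c=0$. We assume only that
\begin{equation}
X_a\text{ is globally defined and }E_{ab}\text{ is constant}.
\label{hyp}
\end{equation}

Two identities follow. First, apply $\Lie_a$ to (\ref{X}) for the index $b$, and use $\Lie_aF=d\eta_a+\cc$ and $dE_{ab}=0$. The (1,0) part of the result is
\begin{equation}
\Lie_a\eta_b-\iota_bd\eta_a=f_{ab}^c\eta_c .
\label{etaalg}
\end{equation}
Second, consider the holomorphic functions $q_{ab}=\eta_a(\zeta_b)+\eta_b(\zeta_a)$. Contracting (\ref{X}) with $\xi_b$ and symmetrising gives their real part, and (\ref{eta}) gives their imaginary part:
\begin{equation}
q_{ab}=e_{ab}-ic_{ab}.
\label{q}
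\end{equation}
A holomorphic function with constant real part is constant, so the $c_{ab}$ are constants.

We now pass to the complexification $\g_{\mathbb C}$, regarded as a real Lie algebra. For $v\in\g_{\mathbb C}$ put $\xi_v=v^a\zeta_a+\cc$ and $\eta_v=v^a\eta_a$. Then $\xi_{iv}=J\xi_v$ and $[\xi_v,\xi_w]=\xi_{[v,w]}$. The basic objects of our construction are the real one-forms
\begin{equation}
m_v=\iota_vF-\eta_v-\bar\eta_v .
\label{m}
\end{equation}
For real $v$, eqs.~(\ref{X}), (\ref{eta}) and $\iota_{J\xi}\omega=\xi^\flat$ give
\begin{equation}
m_v=-v^adX_a,\qquad m_{iv}=v^aj_a ,
\label{mexplicit}
\end{equation}
so all the $m_v$ are globally defined. For $v,w\in\g_{\mathbb C}$ they satisfy
\begin{align}
\Lie_vm_w-\iota_wdm_v&=m_{[v,w]},\label{malg}\\
m_v(\xi_w)+m_w(\xi_v)&=-2\,{\rm Re}\,q(v,w),\label{mpair}
\end{align}
where $q(v,w)=q_{ab}v^aw^b$. To check (\ref{malg}), note that the term $\iota_vF$ obeys it because $dF=0$. The term $\eta_v$ obeys it because (\ref{etaalg}) involves only holomorphic objects and so extends complex bilinearly. In (\ref{mpair}), $F$ drops out by antisymmetry. The left-hand sides of these equations are the Dorfman bracket and the pairing on $TM\oplus T^*M$, whose relation to currents and gauging was explained in~\cite{AS,BCG}. The point here is that they hold for all of $\g_{\mathbb C}$, although the $J\xi_a$ need not be Killing vectors.

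To see what the condition $c=0$ excludes, let $M$ be compact and $g$ positive. For $v\in\g$, evaluating the constant $c(v,v)$ at a maximum of $v^aX_a$ gives
\begin{equation}
c(v,v)=-g(\xi_v,\xi_v)\big|_{\rm max}.
\end{equation}
Hence $c(v,v)<0$ whenever $\xi_v$ has no zero.

An example is the $SU(2)\times U(1)$ Wess-Zumino-Witten model~\cite{RSS}, with $M=(\mathbb C^2\setminus0)/\mathbb Z$ and $g_{\alpha\bar\beta}=\delta_{\alpha\beta}/|z|^2$. Take $\zeta=(Tz)^\alpha\partial_\alpha$ with $T$ antihermitian, and $X=0$. At $z=(1,0)$ the two terms of (\ref{Xglobal}) are
\[
i(T_{21}dz^1+T_{22}dz^2)\wedge d\bar z^2,\qquad i(T_{11}dz^2-T_{21}dz^1)\wedge d\bar z^2 .
\]
They cancel for all traceless $T$, and by homogeneity they then cancel everywhere. Thus $X_a=0$ satisfies (\ref{hyp}) for $G=SU(2)$, with $c_{ab}={\rm tr}\,T_aT_b\neq0$.

\section{The (2,1) Gauge Multiplet}\label{multiplet}

We use a real representation of the multiplet (cf.~\cite{GGRS}), consisting of a real $\g$-valued prepotential $V$ and a real spinor connection $A\equiv A_-$. The gauge parameter is a chiral superfield $\Lambda=\Lambda'+i\Lambda''$, with $\Lambda',\Lambda''\in\g$, and
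\begin{equation}
\delta\varphi=\xi_\Lambda,\qquad \delta e^{iV}=-\Lambda e^{iV}+e^{iV}\lambda,\qquad
\delta A=D_-\lambda+[A,\lambda].
\label{gauge}
\end{equation}
Here $\lambda\in\g$ is fixed by requiring that $V$ remain real. Let $x={\rm ad}_V$. The connection of the chiral representation used in~\cite{AH2} is
\begin{equation}
{\cal A}=e^{iV}Ae^{-iV}-(D_-e^{iV})e^{-iV}=e^{ix}A-i\int_0^1ds\,e^{isx}D_-V .
\label{calA}
\end{equation}
It transforms as $\delta{\cal A}=D_-\Lambda+[{\cal A},\Lambda]$. All the curvatures of the multiplet are determined by the field strength $\bar D_+{\cal A}$ and its conjugate.

To solve for $\lambda$ and $\delta V$, introduce
$\beta(s)=e^{-isV}\Lambda e^{isV}+e^{-isV}\delta e^{isV}$. It satisfies
\begin{equation}
\partial_s\beta+[iV,\beta]=i\delta V,\qquad \beta(0)=\Lambda,\qquad\beta(1)=\lambda .
\label{beta}
\end{equation}
With $\beta=\beta'+i\beta''$ this becomes $\partial_s\beta'=x\beta''$ and $\partial_s\beta''+x\beta'=\delta V$, with $\beta''(1)=0$. The solution is
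\begin{equation}
\beta'=\Lambda'+\frac{\cos((1-s)x)-\cos x}{\sin x}\Lambda'',\qquad
\beta''=\frac{\sin((1-s)x)}{\sin x}\Lambda'',
\label{betasol}
\end{equation}
so that
\begin{equation}
\lambda=\Lambda'+\tan(x/2)\,\Lambda'',\qquad \delta V=x\Lambda'-x\cot x\,\Lambda''.
\label{dV}
\end{equation}
We let $V$ range over a star-shaped neighbourhood of zero on which $(\sin x)/x$ is invertible. For compact $G$ the eigenvalues of $x$ are imaginary, and we can take the whole of $\g$.

Next, define superfields $\Phi_s$ by flowing along $J\xi_V$:
\begin{equation}
\partial_s\Phi_s=\xi_{iV}(\Phi_s),\qquad\Phi_0=\varphi,\qquad\Phi\equiv\Phi_1 .
\label{flow}
\end{equation}
We take these flows to be complete, as they are for compact $M$. Otherwise everything below holds near any point of $M$ for small $V$. Under (\ref{gauge}),
\begin{equation}
\delta\Phi_s=\xi_{\beta(s)}(\Phi_s),
\label{dPhi}
\end{equation}
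because by (\ref{beta}) both sides solve the linearisation of (\ref{flow}) with the same initial value. In particular $\delta\Phi=\xi_\lambda(\Phi)$, so $\Phi$ transforms under the real group.

\section{Noether Gauging to Lowest Order}\label{noether}

Lorentz invariance and the absence of dimensionful couplings allow exactly one factor of $D_-$ or $A$ in the Lagrangian. With $Y=(\varphi,V)$, the general action that reduces to $S_0$ at $V=A=0$ is therefore
\begin{equation}
S'=S_0+\int\left[\rho(D_-Y)-A^ay_a(Y)\right].
\label{ansatz}
\end{equation}
Here the $y_a$ are functions and $\rho$ is a one-form on $M\times\g$, and the pull-back of $\rho$ to $V=0$ vanishes. We call $S'$ {\em admissible} if its variation under (\ref{gauge}) is independent of $\varphi$. Gauge invariant actions are a special case.

In this section we assume only that the $\xi_a$ preserve $J$. We define $X_a=y_a|_{V=0}$, form $E_{ab}$ from it as in (\ref{Ec}), and let $j'_a$ be the pull-back of $\iota_{\partial/\partial V^a}d\rho$ to $V=0$. At $V=0$ we have $\delta V=-\Lambda''$ and $\lambda=\Lambda'$, so that (\ref{var}) gives
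\begin{align}
\delta S'\big|_{V=0}={}&\int\left[\Lambda'^a(\iota_aF+dX_a)+\Lambda''^a(\iota_{J\xi_a}F-j'_a)\right](D_-\varphi)\nonumber\\
&-\int A^b\left[\Lambda'^aE_{ab}+\Lambda''^a\left(\Lie_{J\xi_a}X_b-\frac{\partial y_b}{\partial V^a}\right)\right].
\end{align}
Suppose $S'$ is admissible. Since $A$ is unconstrained and $\Lambda$ can take any value at a point, the second line shows that $E_{ab}$ is constant. The first line vanishes for constant $\varphi$, and so must vanish for all $\varphi$. It equals $\int\Lambda^a\nu_a(D_-\varphi)+\cc$, with
\[
2\nu_a=\iota_aF+dX_a-i(\iota_{J\xi_a}F-j_a').
\]
Using both $\Lambda$ and $i\Lambda$, we conclude from (\ref{test}) that $\nu_a$ is holomorphic. The real part of the last equation is then (\ref{X}) with $\eta_a=\nu_a$, and the imaginary part gives $j'_a=j_a$.

Thus an admissible action can exist only if there are Killing potentials satisfying (\ref{hyp}), and its linear coupling must be $V^aj_a(D_-\varphi)-A^aX_a$.

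\section{Gauging to All Orders}\label{general}

We now show that (\ref{hyp}) is also sufficient. We integrate the linear coupling along the flow (\ref{flow}), as is done for K\"ahler targets in~\cite{HKLR}, and define
\begin{equation}
\boxed{\;S=S_0[\varphi]+\int\left[\int_0^1ds\;V^a\,j_a(D_-\Phi_s)-A^aX_a(\Phi)\right],\qquad j_a=2\xi_a^\flat-d^cX_a .\;}
\label{S}
\end{equation}
This is real and of the form (\ref{ansatz}). By (\ref{mexplicit}), the integrand of the $s$ integral is $m_\epsilon(D_-\Phi_s)$ with $\epsilon=iV$.

Let $P,Q$ label a real basis of $\g_{\mathbb C}$. From (\ref{dPhi}) and (\ref{flow}),
\begin{align}
\delta\left[m_\epsilon(D_-\Phi_s)\right]&=\left(m_{\delta\epsilon}+\epsilon^P\beta^Q\Lie_Qm_P\right)(D_-\Phi_s)+\epsilon^PD_-\beta^Q\,m_P(\xi_Q),\nonumber\\
\partial_s\left[m_\beta(D_-\Phi_s)\right]&=\left(m_{\partial_s\beta}+\epsilon^P\beta^Q\Lie_Pm_Q\right)(D_-\Phi_s)+\beta^QD_-\epsilon^P\,m_Q(\xi_P).
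\label{two}
\end{align}
We subtract the second line from the first. Eq.~(\ref{beta}) gives $\delta\epsilon-\partial_s\beta=[\epsilon,\beta]$, while (\ref{malg}) and Cartan's formula give
\[
\Lie_Qm_P-\Lie_Pm_Q=d\left[m_P(\xi_Q)\right]-m_{[P,Q]} .
\]
The two terms in $m_{[\epsilon,\beta]}$ cancel. What is left is
\[
D_-\left[m_\epsilon(\xi_\beta)\right]-D_-\epsilon^P\beta^Q\left[m_P(\xi_Q)+m_Q(\xi_P)\right],
\]
and so, by (\ref{mpair}),
\begin{equation}
\delta\left[m_\epsilon(D_-\Phi_s)\right]=\partial_s\left[m_\beta(D_-\Phi_s)\right]+D_-\left[m_\epsilon(\xi_\beta)\right]+2\,{\rm Re}\,q(iD_-V,\beta).
\label{key}
\end{equation}
For $q=0$, a path-space identity of this kind underlies the integration of Dirac structures in~\cite{BCWZ}.

We can now vary the three terms of (\ref{S}). For the first, (\ref{var}), (\ref{m}) and (\ref{test}) give
\begin{equation}
\delta S_0=\int F(\xi_\Lambda,D_-\varphi)=\int m_\Lambda(D_-\varphi).
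\label{v1}
\end{equation}
For the second, we integrate (\ref{key}) using $\beta(0)=\Lambda$, $\beta(1)=\lambda$ and (\ref{mexplicit}), and obtain
\begin{equation}
\int\left[-\lambda^aD_-X_a(\Phi)-m_\Lambda(D_-\varphi)+2\int_0^1ds\,{\rm Re}\,q(iD_-V,\beta)\right].
\label{v2}
\end{equation}
For the third, $\delta\Phi=\xi_\lambda$ and (\ref{Ec}) give
\begin{equation}
\int\left[-D_-\lambda^a\,X_a(\Phi)-E_{ab}\lambda^aA^b\right].
\label{v3}
\end{equation}
In the sum of (\ref{v1})--(\ref{v3}) the terms in $m_\Lambda$ cancel and those in $X_a$ form a total derivative. No dependence on $\varphi$ survives. By (\ref{q}),
\[
{\rm Re}\,q(iD_-V,\beta)=c(D_-V,\beta')-e(D_-V,\beta''),
\]
and the $s$ integrals of (\ref{betasol}) are elementary. We arrive at
\begin{equation}
\boxed{\begin{aligned}
\delta S=\int\Big\{\,&2c\Big(D_-V,\ \Lambda'+\Big(\frac1x-\cot x\Big)\Lambda''\Big)
-2e\Big(D_-V,\ \frac{\tan(x/2)}{x}\Lambda''\Big)\\
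&-E\big(\Lambda'+\tan(x/2)\Lambda'',\ A\big)\Big\},
\end{aligned}}
\label{anomaly}
\end{equation}
where $E(v,w)=E_{ab}v^aw^b$. All the functions of $x={\rm ad}_V$ are regular at $x=0$.

To sum up, an admissible action exists if and only if there are Killing potentials satisfying (\ref{hyp}). One is given by (\ref{S}), and its variation (\ref{anomaly}) depends on the target only through the constants $c$ and $E$. The derivation makes no use of adapted coordinates and holds at fixed points of the group. In the $SU(2)\times U(1)$ example the coupling is simply $2\int\!\int_0^1ds\,g(\xi_V,D_-\Phi_s)$, and only the first term of (\ref{anomaly}) is present.

\section{Uniqueness of the Action and of the Anomaly}\label{unique}

Let $S'$ be admissible, and let $S$ be the action (\ref{S}) built from the potentials that $S'$ determines in section~\ref{noether}. Write
\[
S'-S=\int\left[\rho(D_-Y)-A^ay_a\right].
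\]
Now both $y_a$ and the pull-back of $\rho$ vanish at $V=0$, and the variation is independent of $\varphi$. We shall show that $S'-S$ is itself independent of $\varphi$.

Either $(\varphi,V)$ or $(\Phi,V)$ can serve as coordinates on $M\times\g$. Write $\delta Y=\Lambda^aW_a+\cc$, where the $W_a$ are complex vector fields on this space. At a point where $\Lambda=-iV$, eq.~(\ref{dV}) gives $\lambda=0$, $\delta V=V$ and hence $\delta\Phi=0$. Therefore
\begin{equation}
U\equiv-iV^aW_a+\cc=V^a\frac{\partial}{\partial V^a}\Big|_\Phi .
\label{U}
\end{equation}
The coefficient of $A$ in $\delta(S'-S)$ contains no derivatives of $\Lambda$, and at such a point it equals $-Uy_a$. So $Uy_a$ depends on $V$ only. Integrating along rays from $V=0$ at fixed $\Phi$, we find that $y_a$ depends on $V$ only.

It follows that the variation of $\int\rho(D_-Y)$ is separately independent of $\varphi$. It equals $\int\Lambda^a\nu_a(D_-Y)+\cc$, where now $\nu_a=\iota_{W_a}d\rho$. Hence $\bar D_+[\nu_a(D_-Y)]$ is independent of $\varphi$. In the coordinates $(\varphi,V)$, the coefficients of $\bar D_+D_-\bar\varphi^{\bar\alpha}$, $\bar D_+V^bD_-\varphi^\alpha$ and $\bar D_+D_-V^b$ give respectively
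\begin{equation}
\nu_{a\bar\alpha}=0,\qquad\frac{\partial\nu_{a\alpha}}{\partial V^b}=0,\qquad\nu_{ab}=\nu_{ab}(V).
\end{equation}
At $V=0$ the vector $W_a+\bar W_a=\xi_a$ is tangent to $M$, so the pull-back of $\nu_a+\bar\nu_a$ to $V=0$ vanishes. This forces $\nu_{a\alpha}=0$. Thus $\nu_a$ is a form on $\g$ alone, and by (\ref{U}) so is $\iota_Ud\rho$. With $\tau_t(\Phi,V)=(\Phi,tV)$ we have $\tau_0^*\rho=0$, and the homotopy formula
\begin{equation}
\rho=d\int_0^1\frac{dt}t\,\tau_t^*\iota_U\rho+\int_0^1\frac{dt}t\,\tau_t^*\iota_Ud\rho
\end{equation}
shows that $\rho$ is a form on $\g$ up to an exact term. We conclude that
\begin{equation}
S'=S+C[V,A]
\label{uniq}
\end{equation}
for a local counterterm $C$.

If $S$ and $S'$ are both invariant, the same argument gives $Uy_a=0$ and $\nu_a=0$, so that $C=0$. For $E=c=0$, then, (\ref{S}) is the known action of~\cite{AH2,AHLR}.

Next we ask when a counterterm can cancel (\ref{anomaly}). Expand
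\[
C=\int\left(b_{ab}V^aD_-V^b-y_{ab}A^aV^b+\ldots\right),
\]
with $b_{ab}$ antisymmetric. The part of $\delta(S+C)$ linear in the gauge multiplet is
\begin{align*}
\int\Big[&\,2c(D_-V,\Lambda')-e(D_-V,\Lambda'')-E(\Lambda',A)\\
&-2b_{ab}\Lambda''^aD_-V^b+y_{ab}\left(\Lambda'^aD_-V^b+A^a\Lambda''^b\right)\Big].
\end{align*}
The terms in $A$ vanish only if $E=0$ and $y_{ab}=0$. Since $D_-\Lambda'$ and $D_-\Lambda''$ are independent at a point, the remaining terms vanish only if $c=0$. So an invariant action of the form (\ref{ansatz}) exists precisely when some choice of $X_a$ has $E=c=0$. In all other cases the anomaly cannot be removed.

Finally, (\ref{anomaly}) is the most general anomaly of the multiplet. Let
\[
\Delta(\Lambda;V,A)=\int\Lambda^a\left[h_{ab}(V)D_-V^b+l_{ab}(V)A^b\right]+\cc
\]
be any solution of the Wess-Zumino consistency condition~\cite{WZ}; the form is dictated by dimensions and Lorentz invariance. Take for $M$ a neighbourhood of the identity in the complex group, with points $e^\varphi$ and the group acting by right multiplication. By~\cite{WZ}, the functional
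\[
\Gamma=\int_0^1dt\;\Delta\big(\varphi;(V,A)^{\exp(-t\varphi)}\big),
\]
in which the superscript denotes a finite gauge transformation, satisfies $\delta\Gamma=\Delta$. It is of the form (\ref{ansatz}), with a metric that may be degenerate, and it is admissible. By (\ref{uniq}), $\Delta$ equals (\ref{anomaly}) for some $c$ and $E$, plus the variation of a counterterm. This holds on a neighbourhood of $V=0$, and so to all orders in $V$.

\section{Non-Abelian Duality in Superspace}\label{duality}

For duality one adds Lagrange multipliers, and these can absorb obstructions to gauging. We follow the idea of~\cite{Hull,AHLR}, developed there for abelian groups, of treating the multipliers as coordinates on a larger target with a degenerate metric.

We no longer assume (\ref{hyp}). We ask only for global one-forms $u_a$ and functions $\gamma_{ab}$ with
\begin{equation}
du_a=\iota_aH,\qquad\Lie_au_b-f_{ab}^cu_c=-d\gamma_{ab}.
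\label{ugamma}
\end{equation}
The first equation is the condition for rigid invariance of the Wess-Zumino term~\cite{HS}. It implies that the left-hand side of the second is closed, so both can always be solved locally. In each patch we have $\xi_a^\flat+u_a=d^cX_a+dY_a$, with local Killing potentials $X_a$ and real functions $Y_a$. The functions $c_{ab}$ formed from $u_a$ as in (\ref{Ec}) obey $dc_{ab}=-d\gamma_{(ab)}$, by Cartan's formula. We may therefore choose
\begin{equation}
\gamma_{(ab)}=-c_{ab},
\label{gsym}
\end{equation}
which leaves the freedom to add antisymmetric constants to $\gamma_{ab}$.

Let $\hat M=M\times\g^*\times\g^*$, with real fibre coordinates $p_a,\chi_a$, and pull $a$, $F$ and $g$ back to it. Define
\begin{equation}
\hat u_a=u_a+d\chi_a,\qquad
\hat\xi_a=\xi_a+f_{ab}^cp_c\frac{\partial}{\partial p_b}+\left(f_{ab}^c\chi_c+\gamma_{ab}\right)\frac{\partial}{\partial\chi_b}.
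\label{lift}
\end{equation}
From (\ref{ugamma}) and (\ref{gsym}),
\begin{equation}
\hat\Lie_ap_b=f_{ab}^cp_c,\qquad\hat\Lie_a\hat u_b=f_{ab}^c\hat u_c,\qquad
\hat u_a(\hat\xi_b)+\hat u_b(\hat\xi_a)=0 .
\label{hatcond}
\end{equation}
The local functions $\Theta_a=\frac12[p_a-X_a-i(\chi_a+Y_a)]$ satisfy
\begin{equation}
d\Theta_a+\partial X_a=\tfrac12\left[dp_a-i(\xi_a^\flat+\hat u_a)\right].
\label{Theta}
\end{equation}
The right-hand side is global, so on overlaps $\Theta_a$ changes by a holomorphic function of $z$. Hence $(z^\alpha,\Theta_a)$ are holomorphic coordinates for a complex structure on $\hat M$. The right-hand side is also equivariant, so the $\hat\xi_a$ preserve this structure. Eq.~(\ref{Theta}) shows that $d^cp_a=\xi_a^\flat+\hat u_a$. Moreover $p_a=X_a+\Theta_a+\bar\Theta_a$, so $p_a$ satisfies (\ref{X}) with $\eta_a+d\Theta_a$ in place of $\eta_a$. Thus the $p_a$ are global Killing potentials on $\hat M$, and by (\ref{hatcond}) they have $E=c=0$.

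It remains to check that the $\hat\xi_a$ generate $\g$. Using the Jacobi identity,
\begin{align}
[\hat\xi_a,\hat\xi_b]-f_{ab}^c\hat\xi_c&=R_{abc}\frac{\partial}{\partial\chi_c},\nonumber\\
R_{abc}&=\Lie_a\gamma_{bc}-\Lie_b\gamma_{ac}+f_{bc}^d\gamma_{ad}-f_{ac}^d\gamma_{bd}-f_{ab}^d\gamma_{dc}.
\label{R}
\end{align}
The Lie derivative of $\hat u_c$ along this vector field is $dR_{abc}$. It vanishes by the second equation of (\ref{hatcond}), so $R$ is constant. Applying $\hat\xi_a$ to the third equation gives $R_{abc}+R_{acb}=0$, so $R$ is totally antisymmetric. Adding antisymmetric constants to $\gamma$ changes $R$ by an arbitrary Lie algebra coboundary. The lift can therefore be made to close if and only if
\begin{equation}
[R]=0\quad\text{in }H^3(\g,\mathbb R).
\label{obstruction}
\end{equation}

For abelian $G$, eqs.~(\ref{ugamma}) and (\ref{R}) give $R_{abc}=du_c(\xi_a,\xi_b)=H(\xi_a,\xi_b,\xi_c)$, and (\ref{obstruction}) is the condition found in~\cite{Hull,AHLR}. For any $G$, if the bosonic model can be gauged then $u$ can be chosen equivariant with $c=0$~\cite{HS}, and we may take $\gamma=0$ and $R=0$. Notice that neither $J$ nor $X_a$ enters (\ref{ugamma}) or (\ref{R}). For holomorphic isometries, supersymmetry adds no obstruction of its own.

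Assume (\ref{obstruction}), and choose $\gamma$ so that $R=0$. Applying section~\ref{general} to the chiral superfields $\hat\varphi=(\varphi,\Theta)$ gives the exactly gauge invariant action
\begin{equation}
\hat S=S_0[\varphi]+\int\left[\int_0^1ds\,V^a\hat\jmath_a(D_-\hat\Phi_s)-A^ap_a(\hat\Phi)\right],\qquad
\hat\jmath_a=\xi_a^\flat-\hat u_a .
\label{Shat}
\end{equation}

We first recover the original model by varying $\Theta$ at fixed $\varphi,V,A$. By (\ref{lift}), $\hat\Lie_a\Theta_b-f_{ab}^c\Theta_c$ is a function on $M$. A variation $\delta\Theta$ is therefore carried by the flow into $\delta\Theta(s)=\delta\Theta\circ e^{isx}$. Since $\delta p=\delta\Theta+\cc$ and $\delta\chi=i\delta\Theta+\cc$, an integration by parts and (\ref{calA}) give
\begin{equation}
\delta\hat S=\int\delta\Theta_a\left[i\int_0^1ds\,e^{isx}D_-V-e^{ix}A\right]^a+\cc
=-\int\delta\Theta_a\,{\cal A}^a+\cc
\end{equation}
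So $\Theta$ is a Lagrange multiplier imposing $\bar D_+{\cal A}=0$. The gauge multiplet is then locally pure gauge, and in the gauge $V=A=0$ the action is $S_0$.

To find the dual model we instead vary $A$, which imposes
\begin{equation}
p_a(\hat\Phi)=0 .
\label{constraint}
\end{equation}
The derivative of $p_b(\hat\Phi)$ with respect to $V^a$ at $V=0$ is
\begin{equation}
N_{ab}=d^cp_b(\hat\xi_a)=g(\xi_a,\xi_b)+u_b(\xi_a)+\gamma_{ab}+f_{ab}^c\chi_c .
\end{equation}
Let $Z=\{p=0\}$. Near a point of $Z$ where $N$ is invertible, (\ref{constraint}) determines $V$ as a function on $\hat M$ that vanishes on $Z$. Substituting it in (\ref{Shat}) gives an action of the form (\ref{S0}), with
\begin{equation}
\boxed{\;\tilde a=a+\int_0^1ds\;V^a\,\hat\Phi_s^*\left(\xi_a^\flat-u_a-d\chi_a\right).\;}
\label{dual}
\end{equation}
Here $V=V(\hat\varphi)$ is inserted in the map $\hat\Phi_s$ before pulling back. The constraint is gauge covariant, so this action is still invariant under $\delta\hat\varphi=\hat\xi_\Lambda$. By (\ref{test}), $\iota_{\hat\zeta_a}d\tilde a$ is holomorphic. Hence $(d\tilde a)^{1,1}$ is annihilated by contraction with, and Lie derivative along, $\hat\zeta_a$, and it descends to the local space of complexified orbits. Invertibility of $N$ makes the $\hat\xi_a$ and $J\hat\xi_a$ independent, so this space has the dimension of $M$. The dual potential is $\tilde k=-i\tilde a^{1,0}$, restricted to any complex submanifold transverse to the orbits.

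We can check the result against the bosonic duality by computing the dual metric. At a point of $Z$,
\[
dV^a=-dp_b(N^{-1})^{ba},\qquad d\tilde a=F+dV^a\wedge\hat\jmath_a+(\text{terms in }dV\wedge dV).
\]
For $w$ tangent to $Z$ we have $dV(w)=0$, and therefore
\begin{equation}
\tilde g(w,w)=-d\tilde a(w,Jw)=g(w,w)-(\xi_b^\flat+\hat u_b)(w)\,(N^{-1})^{ba}\,(\xi_a^\flat-\hat u_a)(w).
\end{equation}
For $\gamma=0$ this is the usual non-abelian dual metric~\cite{dlOQ} on $(M\times\g^*)/G$, and for a single isometry it is the Buscher metric in the form given in~\cite{AABL,Hull}.

In an important case the elimination of $V$ is global. Let $M$ and $G$ be compact, $g$ positive and the action locally free. Then $N$ is invertible everywhere, because its symmetric part is $g(\xi_a,\xi_b)$. The fields $\hat\xi_v$, $v\in\g_{\mathbb C}$, are affine in $\Theta$ and hence complete. They integrate to an action of the simply connected complex group~\cite{Palais}, each element of which is uniquely $e^{iV}$ times an element of the real group. We use a monotonicity argument of Kempf-Ness type (cf.~\cite{KN}). For $y\in\hat M$ and $v\in\g$,
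\begin{equation}
\frac{d}{ds}\,v^ap_a(y\,e^{isv})=N_{ab}v^av^b=g(\xi_v,\xi_v)\geq\kappa|v|^2
\label{mono}
\end{equation}
with a constant $\kappa>0$. So $V^ap_a(ye^{iV})>0$ on a large sphere in $\g$, and Brouwer's theorem gives a solution of (\ref{constraint}) inside it. If $V_1$ and $V_2$ are two solutions, write $e^{iV_2}=e^{iV_1}e^{iv}h$ with $h$ real. Then $p$ vanishes at both $ye^{iV_1}$ and $ye^{iV_1}e^{iv}$, so (\ref{mono}) forces $v=0$ and $V_1=V_2$. At a solution, the variation of $p_b(ye^{iV})$ is $\big(\frac{\sin x}{x}\delta V\big)^aN_{ab}$, which is an invertible function of $\delta V$. Hence $V$ is smooth, and the correction to $a$ in (\ref{dual}) is defined on the whole of $\hat M$.

\section{Conclusion}\label{concl}

We have shown that the (2,1) sigma-model can be coupled to the (2,1) gauge multiplet with a matter-independent variation if and only if it has Killing potentials that are equivariant up to constants. For given potentials the action is (\ref{S}), uniquely up to counterterms in the gauge multiplet. Its variation is (\ref{anomaly}), which is also the general consistent anomaly of the multiplet. The result of~\cite{AH2} is the case $E=c=0$. Once Lagrange multipliers are added, no condition on the Killing potentials is needed. Under (\ref{ugamma}) and (\ref{obstruction}) the action (\ref{Shat}) is gauge invariant for any group and, where $N$ is invertible, leads to the dual potential (\ref{dual}). This extends the abelian duality of~\cite{AHLR}.

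The derivations used $D_-$ only as a derivation that preserves chirality and can be integrated by parts. They therefore hold in (2,0) superspace, with $D_-$ and $A_-$ replaced by $\partial_=$ and $A_=$. In particular, the (2,0) action is
\begin{equation}
S=\int d^2\sigma\, d\theta_+d\bar\theta_+\left[a(\partial_=\varphi)+\int_0^1ds\,V^aj_a(\partial_=\Phi_s)-A_=^aX_a(\Phi)\right].
\end{equation}
By section~\ref{unique}, any local, supersymmetric and consistent gauge anomaly of the multiplet is described, up to counterterms, by constants $c$ and $E$. A sigma-model with the opposite constants cancels it to all orders in $V$. This is the coupling required to write non-abelian models of the type considered in~\cite{cosets} with manifest supersymmetry.

Our analysis has been classical and local on the world-sheet. We have not computed fermion determinants or the dilaton shift, nor considered large gauge transformations, and we make no claim that the non-abelian duals are equivalent as quantum theories.

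\end{document}
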